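\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathsf{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Blow-up in a corrosion model]{Quantization and non-simple blow-up in the Butler--Volmer corrosion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the blow-up of planar harmonic functions with bounded total current under the boundary condition $\partial_\nu u=\lambda(e^u-e^{-\gamma u})$, $0<\gamma\le1$. If $\gamma=1$, every blow-up point is simple. If $\gamma<1$, a non-simple point carries $k\ge1$ positive bubbles and an explicit negative mass, and $(k+1)(1-\gamma)^2\ge2\gamma^2$. When this inequality is strict, the negative profile solves a fractional Liouville equation on the line with $k$ singular sources, and we construct solutions which blow up in this way.
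\end{abstract}
\subjclass{35B44 (35J65, 35R11, 47H11)}
\keywords{Non-simple blow-up, quantization, fractional Liouville equation, corrosion}
\maketitle

\section{Introduction}
This paper describes the blow-up, as $\lambda\to0^+$, of solutions to
\begin{equation}\label{P}
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\lambda\left(h_1e^u-h_2e^{-\gamma u}\right)\ \text{ on }\Gamma,\qquad u=0\ \text{ on }\Gamma_0,
\end{equation}
with $0<\gamma\le1$. Here $\Omega\subset\R^2$ is a smooth bounded domain, $\Gamma$ is a nonempty union of components of $\partial\Omega$, the set $\Gamma_0=\partial\Omega\setminus\Gamma$ may be empty, and $h_1,h_2\in C^1(\Gamma)$ are positive. Problem \eqref{P} models galvanic corrosion \cite{VX}. Indeed, the Butler--Volmer law $\partial_\nu v=\lambda(e^{\beta v}-e^{-(1-\beta)v})$, $0<\beta<1$, takes this form once $v$ is multiplied by a constant, and $\gamma=1$ corresponds to $\beta=\frac12$.

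We consider classical solutions $u_n$, with parameters $\lambda_n$, such that
\begin{equation}\label{bound}
\lambda_n\to0\qquad\text{and}\qquad\int_\Gamma|\partial_\nu u_n|\le C.
\end{equation}
Then the anodic and cathodic currents
\[
\sigma_n:=\frac{\lambda_n}{2\pi}h_1e^{u_n},\qquad \tau_n:=\frac{\gamma\lambda_n}{2\pi}h_2e^{-\gamma u_n}
\]
are bounded in $L^1(\Gamma)$. Along a subsequence they converge weakly to measures $\sigma$ and $\tau$. An atom $p$ of $\sigma+\tau$ is a \emph{blow-up point}, and $(k,M):=(\sigma(\{p\}),\tau(\{p\}))$ are its \emph{local masses}. With our normalization a single bubble gives $(1,0)$ or $(0,1)$, and in these two cases $p$ is called \emph{simple}.

Most of what is known concerns $\gamma=1$. Bryan and Vogelius \cite{BV} found explicit blowing-up solutions on the disk, and Kavian and Vogelius \cite{KV} obtained solutions on general domains by variational methods. Medville and Vogelius \cite{MV} showed that the current concentrates at finitely many points, possibly leaving a regular part. Solutions with simple blow-up points of alternating signs were constructed by D\'avila, del Pino, Musso and Wei \cite{DDMW}, and for the half-Laplacian on an interval by DelaTorre, Mancini and Pistoia \cite{DMP}. To our knowledge, the possible local masses have not been determined for any $\gamma$, and no non-simple blow-up point has been exhibited.

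DelaTorre, Mancini, Pistoia and Provenzano \cite{DMPP} proposed to approach non-simple blow-up through the equation
\begin{equation}\label{one}
(-\Delta)^{\frac12}w=|x|^{\alpha-1}e^w\quad\text{in }\R.
\end{equation}
Its solutions of finite mass are explicit and exist only for $\alpha<2$ (see \cite{GJM,DMPP}), and the main result of \cite{DMPP} is their non-degeneracy. We show that \eqref{one} is the first member of an infinite family of limit problems, and we find the whole family. For $k\ge1$ set
\begin{equation}\label{Mk}
Q_k:=\frac{1+\sqrt{1+4\gamma(1+\gamma)k}}{2},\qquad M_k:=\gamma k+Q_k.
\end{equation}

\begin{theorem}\label{T1}
Let $u_n$ solve \eqref{P} and \eqref{bound}. The blow-up set is finite, and $\sigma_n,\tau_n$ are locally bounded away from it. At a non-simple blow-up point, $k$ is a positive integer, $M=M_k$, and
\begin{equation}\label{adm}
(k+1)(1-\gamma)^2\ge2\gamma^2.
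\end{equation}
In particular, if $\gamma=1$ all blow-up points are simple, and the singular part of the limit of $\partial_\nu u_n$ has the form $2\pi\sum_p\pm\delta_p$.
\end{theorem}

The limit profiles are also classified. By a \emph{standard bubble} we mean a density $\frac{\eps}{\pi((x-\xi)^2+\eps^2)}$ with $\eps>0$ and $\xi\in\R$.

\begin{theorem}\label{T2}
Let $p$ be a blow-up point, and use arclength as a coordinate near $p$. There are $p_n\to p$ and $r_n\to0$ such that, along a subsequence, $r_n\sigma_n(p_n+r_nx)$ and $r_n\tau_n(p_n+r_nx)$ converge to measures $\sigma_*,\tau_*$ on $\R$ of total masses $k$ and $M$, with the following properties. If $p$ is simple, the nonzero measure is a standard bubble. Otherwise $\sigma_*=\sum_{j=1}^k\delta_{\xi_j}$ with $\xi_1<\dots<\xi_k$, and one of the following holds:
\begin{enumerate}[(a)]
\item $2\pi\tau_*=\prod_j|x-\xi_j|^{2\gamma}e^w$, where
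\begin{equation}\label{many}
(-\Delta)^{\frac12}w=\prod_{j=1}^k|x-\xi_j|^{2\gamma}e^w\ \text{ in }\R,\qquad w'(\xi_j)+\sum_{l\ne j}\frac{2\gamma}{\xi_j-\xi_l}=0\ \text{ for all }j;
\end{equation}
\item equality holds in \eqref{adm}, and $\tau_*=\sum_{j=0}^k\delta_{\xi'_j}$ with $\xi_0'<\xi_1<\xi_1'<\dots<\xi_k<\xi_k'$.
\end{enumerate}
\end{theorem}

For $k=1$, problem \eqref{many} is \eqref{one} with $\alpha=1+2\gamma$, and \eqref{adm} reads $\alpha\le2$. With enough sources, every exponent $\alpha<3$ becomes admissible. Our last result shows that these profiles do occur.

\begin{theorem}\label{T3}
Let $k\ge1$ and assume that \eqref{adm} holds with strict inequality. Suppose that $h_1=h_2=1$, that $\Gamma$ is connected, that $\Gamma_0\ne\emptyset$, and that $\Omega$ and $\Gamma$ are symmetric about a line through $p\in\Gamma$ (for instance, $\Omega$ is an annulus). Then there are solutions of \eqref{P} and \eqref{bound} with $\sigma_n\rightharpoonup k\delta_p$ and $\tau_n\rightharpoonup M_k\delta_p$.
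\end{theorem}

Thus the model admits non-simple blow-up if and only if $\gamma\ne1$, and then it admits infinitely many types. The list of masses in Theorem \ref{T1} is exact, except possibly for the single pair giving equality in \eqref{adm}, which is present only for a discrete set of $\gamma\in(0,1)$. We do not decide whether that pair occurs, and we do not construct non-simple solutions when $\Gamma_0=\emptyset$.

\medskip
The key to Theorems \ref{T1} and \ref{T2} is a Sturm-type bound. The Pohozaev identities of a limit profile amount to a linear equation $\psi''=U\psi$ in the upper half-plane. On an interval free of anodic mass we have $U\ge0$, and the phase of $\psi$ measures the cathodic mass. Since $\psi$ cannot oscillate there, that mass is at most one. This gives $M\le k+1$, which is \eqref{adm}. For Theorem \ref{T3} we have neither explicit solutions of \eqref{many} nor their non-degeneracy. We use Theorem \ref{T2} as an a priori estimate and compute a Leray--Schauder degree by letting $\gamma\to0$. The $k$ positive bubbles are then glued in by means of a Hardy-type inequality.

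Several tools are borrowed. The small-mass and neck estimates follow Brezis and Merle \cite{BM} and Li and Shafrir \cite{LS}. The symmetrized Pohozaev identity is the loop equation of random matrix theory \cite{Joh}, and the same symmetrization is used in \cite{OS}. For two species of point charges, its reformulation as a linear equation is known; see Loutsenko \cite{Lou}.

\medskip
The picture differs from that of the sinh-Poisson equation $-\Delta u=\lambda\sinh u$ in the plane. There the normalized local masses satisfy $(M-k)^2=M+k$ and are integers \cite{OS,JWYZ}. Non-simple blow-up does occur, through clusters \cite{EW} and through towers of any height \cite{GP}; see \cite{PR} for asymmetric exponents. For \eqref{P} with $\gamma=1$ the same quadratic relation holds, but all its solutions other than $(1,0)$ and $(0,1)$ are excluded. For every $\gamma$, at most two levels of bubbles are nested.

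\medskip
Section \ref{S2} reduces the problem to the line and studies its limits. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}. In Section \ref{S4} we prove Theorem \ref{T3}, using a degree which is computed in Section \ref{S5}.

\section{Preliminaries and classification results}\label{S2}
Given finite nonnegative measures $\sigma,\tau$ on $\R$, we set
\[
\mu:=\tau-\gamma\sigma,\qquad\widehat\mu:=\tau+\gamma^2\sigma,\qquad V(x):=\int\log\frac{|x-t|}{1+|t|}\,d\mu(t).
\]
We call $\mu(E)$ the \emph{charge} of a set $E$ and $(\sigma+\tau)(E)$ its \emph{mass}. A measure and its density are denoted by the same letter. We write $\Hi\mu(x):=\mathrm{p.v.}\int\frac{d\mu(t)}{x-t}$, so that $V'=\Hi\mu$ wherever $\mu$ has a H\"older density. Recall that $\|\Hi g\|_{L^2}=\pi\|g\|_{L^2}$. Two kinds of pairs $(\sigma,\tau)$ will be used.
\begin{enumerate}[(A)]
\item \emph{Smooth pairs} on an open interval $I$, with constant $A$. On $I$ both measures have positive $C^1$ densities, and
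\begin{equation}\label{sys}
\sigma=e^{a+2V/\gamma},\qquad\tau=e^{b-2V},\qquad|a'|,|b'|\le A.
\end{equation}
\item \emph{Balanced bubbles}, for which $I=\R$ and $A=0$. Here $\sigma=\sum_{j=1}^k\delta_{\xi_j}$ with distinct $\xi_j$, the density $\tau=e^{b-2V}$ is locally H\"older with $b$ constant, and
\begin{equation}\label{bal}
f_j:=\Hi\tau(\xi_j)-\sum_{l\ne j}\frac{\gamma}{\xi_j-\xi_l}=0\qquad\text{for all }j.
\end{equation}
\end{enumerate}
A balanced bubble gives a solution of \eqref{many}. Both kinds are preserved by the change of variable $x\mapsto p+rx$, which multiplies $A$ by $r$.

Let $\mathcal G$ be the restriction to $\Gamma\times\Gamma$ of the Green function of the mixed problem, or of the Neumann function if $\Gamma_0=\emptyset$. It is smooth off the diagonal, and in arclength coordinates it differs from $-\frac1\pi\log|x-t|$ by a smooth function. Solutions of \eqref{P} satisfy
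\begin{equation}\label{green}
u_n=-\frac{2\pi}{\gamma}\int_\Gamma\mathcal G(\cdot,t)\,(\tau_n-\gamma\sigma_n)(t)\,dt,
\end{equation}
up to an additive constant if $\Gamma_0=\emptyset$. Hence the restrictions of $\sigma_n,\tau_n$ to an arc of $\Gamma$ form smooth pairs on any relatively compact subarc, with $A$ independent of $n$.

For a test function $\ph$ let $D\ph(x,t):=\frac{\ph(x)-\ph(t)}{x-t}$, with $D\ph(x,x):=\ph'(x)$.

\begin{lemma}\label{Lpoho}
Pairs of both kinds satisfy
\begin{equation}\label{loop}
\left|\int\ph'\,d\widehat\mu-\iint D\ph\,d\mu\,d\mu\right|\le A\int|\ph|\,d\widehat\mu\qquad\text{for all }\ph\in C^2_c(I).
\end{equation}
If a pair satisfies all the conditions in {\rm(B)} except possibly \eqref{bal}, and $\gamma>0$, then \eqref{bal} is equivalent to \eqref{loop}.
\end{lemma}
\begin{proof}
For a smooth pair, integration by parts gives
\[
\int\ph'\,d\widehat\mu=2\int\ph\,\Hi\mu\,d\mu-\int\ph\,(b'\tau+\gamma^2a'\sigma),
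\]
and the first term on the right equals $\iint D\ph\,d\mu\,d\mu$ by symmetrization. In the second case the same computation for $\tau$ gives
\[
\int\ph'\,d\tau=\iint D\ph\,d\tau\,d\tau-2\gamma\sum_j\int D\ph(t,\xi_j)\,d\tau(t)+2\gamma\sum_j\ph(\xi_j)\Hi\tau(\xi_j).
\]
Since $2\sum_j\ph(\xi_j)\sum_{l\ne j}(\xi_j-\xi_l)^{-1}=\sum_{j\ne l}D\ph(\xi_j,\xi_l)$, the difference in \eqref{loop} equals $2\gamma\sum_j\ph(\xi_j)f_j$.
\end{proof}

\begin{lemma}\label{Leps}
Let $(\sigma,\tau)$ be of kind {\rm(A)} or {\rm(B)}, with total mass at most $m_0$. There are $\delta_*\in(0,1)$ and $C$, depending only on $m_0$ and on a positive lower bound for $\gamma$, with the following property. If $J=[p-r,p+r]\subset I$ has mass $m\le\delta_*$ and $Ar\le1$, then
\[
r\,(\sigma+\tau)(x)+r\,|\Hi(\mu|_J)(x)|\le Cm\qquad\text{for }|x-p|\le r/2.
\]
\end{lemma}
\begin{proof}
We may take $p=0$ and $r=1$. In case (B), $\sigma=0$ on $J$. Let $v:=\int_J\log|x-t|\,d\mu(t)$. If $\delta_*$ is small, Jensen's inequality gives $\int_Je^{4|v|/\gamma}\le C$. For $|x|\le\frac78$ we have $\log\tau=c-2v+g$, where $c$ is constant, $g(0)=0$ and $|g'|\le C$. Since $\int_J\tau\le m$, we get $e^c\le Cm$, and so $\|\tau\|_{L^2(-7/8,7/8)}\le Cm$. The same holds for $\sigma$. Therefore $v$ is bounded in $H^1\subset C^{1/2}$ on $[-\frac34,\frac34]$, and there the $C^{1/2}$ norms of $\sigma$ and $\tau$ are at most $Cm$. The bound on $\Hi(\mu|_J)$ follows.
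\end{proof}

A sequence $(\sigma_n,\tau_n)$ is \emph{admissible} on $I$ if the following conditions hold. Its terms are all of the same kind, with parameters $\gamma_n\to\gamma\in(0,1]$, total masses at most $m_0$, and constants at most $A$. Their intervals eventually contain each compact subset of $I$. Finally, they converge, against continuous functions vanishing at infinity, to a pair $(\sigma,\tau)$. We pass to subsequences without mention.

\begin{lemma}\label{Llim}
The limit of an admissible sequence satisfies \eqref{loop}. If an atom in $I$ has masses $(k,M)$ and charge $q=M-\gamma k$, then $q^2=M+\gamma^2k$, that is,
\begin{equation}\label{conic}
q(q-1)=\gamma(1+\gamma)k,\qquad q(q+\gamma)=(1+\gamma)M.
\end{equation}
In particular, either $q\ge1$ or $q\le-\gamma$, and the set $S$ of atoms in $I$ is finite. On $I\setminus S$ the densities converge locally uniformly. Each limit density either vanishes identically or has the form \eqref{sys}, with an exponent $a$ or $b$ which is $A$-Lipschitz on all of $I$.
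\end{lemma}
\begin{proof}
Since $D\ph$ is continuous and vanishes at infinity in $\R^2$, inequality \eqref{loop} passes to the limit. Let $\chi$ be a cut-off function equal to $1$ near $0$. Taking $\ph=(x-p)\chi((x-p)/r)$ and letting $r\to0$, we get $\widehat\mu(\{p\})=\mu(\{p\})^2$ by dominated convergence. This gives \eqref{conic}, and every atom has mass at least $1$.

Near each point of $I\setminus S$, Lemma \ref{Leps} applies for large $n$. Hence $V_n\to V$ locally uniformly on $I\setminus S$, and the $b_n$ are locally bounded above. Being uniformly Lipschitz, they converge locally uniformly on $I$, either to a function $b$ or to $-\infty$. In case (A) the same holds for $a_n$. In case (B), $\sigma=0$ on $I\setminus S$.
\end{proof}

Given $p_n\to p\in I$ and $r_n\to0^+$, the change of variable $x\mapsto p_n+r_nx$ produces an admissible sequence on $\R$ whose constants tend to $0$. Its limit is called a \emph{blow-up limit}. It satisfies \eqref{loop} with $I=\R$ and $A=0$. For any pair with this property, a cut-off argument allows the test functions $\ph=x$ and $\ph=(z-x)^{-1}$. The first shows that the total masses satisfy \eqref{conic}. The second gives
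\begin{equation}\label{G}
G(z)^2=\int\frac{d\widehat\mu(t)}{(z-t)^2},\qquad\text{where }G(z):=\int\frac{d\mu(t)}{z-t},\quad\operatorname{Im}z>0.
\end{equation}

\begin{lemma}\label{Lsturm}
In a blow-up limit, at most one of $\sigma,\tau$ has a nonzero density.
\begin{enumerate}[(i)]
\item If $\tau$ has one, then every atom has charge at most $-\gamma$, the total charge is at least $1$, and $\tau(J)\le1$ for each component $J$ of $\R\setminus S$.
\item If $\sigma$ has one, then every atom has charge at least $1$, the total charge is at most $-\gamma$, and $\sigma(J)\le1$ for each component $J$ of $\R\setminus S$.
\end{enumerate}
If moreover $S=\emptyset$, the density is a standard bubble.
\end{lemma}
\begin{proof}
In case (B), $\sigma$ is atomic. In case (A), $\log(\sigma_n^{\gamma_n}\tau_n)=\gamma_na_n+b_n$ is uniformly Lipschitz, and $(\sigma_n^{\gamma_n}\tau_n)^{1/(1+\gamma_n)}\le\sigma_n+\tau_n$ has bounded integral. So $\sigma_n^{\gamma_n}\tau_n$ is locally bounded. Rescaling multiplies it by $r_n^{1+\gamma_n}$, which proves the first claim.

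We prove (i). Let $x_i$ be the atoms and $q_i$ their charges. Since $|x-t|\le(1+|x|)(1+|t|)$,
\[
\tau(x)\ge c\,(1+|x|)^{-2\tau(\R\setminus S)}\prod_i|x-x_i|^{-2q_i}.
\]
Integrability forces $q_i<\frac12$ and $\mu(\R)>\frac12$, and \eqref{conic} gives the first two assertions. Next, set $\psi(z):=\exp\int\log\frac{z-t}{1+|t|}\,d\mu(t)$. Then $\psi'/\psi=G$, and by \eqref{G}
\[
\psi''=U\psi,\qquad U(z)=G^2+G'=\gamma(1+\gamma)\int\frac{d\sigma(t)}{(z-t)^2}.
\]
As $\sigma(J)=0$, both $U$ and $\psi$ extend analytically across $J$. On $J$ we have $U\ge0$ and $\psi(x)=e^{V(x)+i\pi\mu((x,\infty))}$. If $\tau(J)>1$, choose $[x',x'']\subset J$ with $\tau([x',x''])=1$. Then $y:=\operatorname{Im}(\overline{\psi(x')}\,\psi)$ is a nontrivial real solution of $y''=Uy$ which vanishes at $x'$ and $x''$. This is impossible, since it would give $\int_{x'}^{x''}(y'^2+Uy^2)=0$. If $S=\emptyset$, then $U=0$ and $\psi$ is affine, so $\tau=e^b|\psi|^{-2}$ has mass $1$ and is a standard bubble.

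The proof of (ii) is the same with $-\mu/\gamma$ in place of $\mu$. The potential is then $U=\gamma^{-2}(1+\gamma)\int(z-t)^{-2}d\tau(t)$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}
By \eqref{green} and Lemma \ref{Llim}, both theorems follow from the next statement.

\begin{proposition}\label{Pmain}
Let $p\in I$ be an atom of the limit of an admissible sequence, with masses $(k,M)$. Then $(k,M)$ is $(1,0)$ or $(0,1)$, or else $k$ is a positive integer and $M=M_k\le k+1$. In the last case there is a blow-up limit at $p$ with total masses $(k,M)$ which is either a balanced bubble or as in Theorem \ref{T2}(b). In the first two cases, if the sequence is of kind {\rm(A)}, there is one which is a standard bubble.
\end{proposition}

Since $q\mapsto q(q-1)$ is increasing for $q\ge1$, for $k\ge1$ we have
\[
M_k\le k+1\iff\gamma(1+\gamma)\le(1-\gamma)\bigl(1+(1-\gamma)k\bigr)\iff\eqref{adm},
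\]
and the cases of equality correspond.

\subsection{A scale which captures all the mass}
\begin{lemma}\label{Lneck}
There is $\delta>0$, depending only on $m_0$ and $\gamma$, with the following property. In the setting of Proposition \ref{Pmain}, either the sequence is of kind {\rm(B)} and $(k,M)=(1,0)$, or there is a blow-up limit at $p$ with total masses $(k,M)$ whose atoms have mass at most $k+M-\delta$.
\end{lemma}
\begin{proof}
Let $m:=k+M$ and $q:=M-\gamma k$, and let $\delta<\delta_*/3$ be small. Choose $\rho>0$ with $A\rho\le1$ such that $J:=[p-\rho,p+\rho]\subset I$ has limit mass less than $m+\delta$. Let $J_n=[p_n-r_n,p_n+r_n]$ be a shortest subinterval of $J$ with $(\sigma_n+\tau_n)(J_n)\ge m-\delta$. Then $p_n\to p$ and $r_n\to0$. If $r_n>0$, minimality implies that the atoms of the corresponding blow-up limit have mass at most $m-\delta$. The case $r_n=0$ can occur only for kind (B), with $p_n$ a source. In that case we replace $r_n$ by a positive number so small that the blow-up limit is a unit atom of $\sigma$. It remains to show that the blow-up limit has total masses $(k,M)$.

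For large $n$, the set $J\setminus J_n$ has mass at most $2\delta$, and $\mu_n(J_n)=q+O(\delta)$. Translate so that $p_n=0$, and let $r_n/\delta\le|x|\le\delta\rho$. We claim that
\[
x\,\Hi\mu_n(x)=q+O(\delta).
\]
Indeed, $J_n$ contributes $q+O(\delta)$. The interval $|t-x|\le|x|/2$ contributes $O(\delta)$ by Lemma \ref{Leps}. The rest of $J$ contributes $O(\delta)$ because its mass is small, and $\R\setminus J$ contributes $O(\delta)$ because it is far from $x$. Hence, by \eqref{sys},
\[
\frac{d\log(|x|\tau_n)}{d\log|x|}=1-2q+O(\delta),\qquad\frac{d\log(|x|\sigma_n)}{d\log|x|}=1+\frac{2q}{\gamma}+O(\delta).
\]
(In case (B), $\sigma_n=0$ in this region.) Since $q\ge1$ or $q\le-\gamma$, for small $\delta$ each right-hand side has a fixed sign and modulus at least $\frac12$.

Let $R>1/\delta$ and $\rho'<\delta\rho$. By integration, the mass of $\{Rr_n\le|x|\le\rho'\}$ is at most twice the sum of the values of $|x|(\sigma_n+\tau_n)$ at the four endpoints. By Lemma \ref{Leps}, it is therefore at most $C$ times the mass of
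\[
\left\{\tfrac12Rr_n\le|x|\le\tfrac32Rr_n\right\}\cup\left\{\tfrac12\rho'\le|x|\le\tfrac32\rho'\right\}.
\]
Let $n\to\infty$, and then $R\to\infty$ and $\rho'\to0$. This mass tends to $0$, because the limit and the blow-up limit are finite measures. So no mass is lost between the two scales.
\end{proof}

\subsection{Proof of Proposition \ref{Pmain}: conclusion}
We argue by induction on $\lceil(k+M)/\delta\rceil$, for fixed $m_0$ and $\gamma$. There is nothing to prove when $k+M<1$. Let $(\sigma,\tau)$ be the blow-up limit of Lemma \ref{Lneck}, and let $q$ be its total charge. The rescaled sequence is admissible, so the inductive hypothesis applies to the atoms of $(\sigma,\tau)$. Each of them is either \emph{light}, with masses $(1,0)$ and charge $-\gamma$, or \emph{heavy}, with charge at least $1$. Let $N$ be the number of heavy atoms.

\smallskip
{\bf Case 1.} \emph{$\sigma$ has a nonzero density.} By Lemma \ref{Lsturm}, all atoms are heavy, $q\le-\gamma$, and $\sigma(\R\setminus S)\le N+1$. Therefore
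\begin{equation}\label{count}
q\ge N-\gamma(N+1)\ge-\gamma.
\end{equation}
So $q=-\gamma$, and \eqref{conic} gives $(k,M)=(1,0)$. Thus $S=\emptyset$ and $\sigma$ is a standard bubble.

\smallskip
{\bf Case 2.} \emph{$\tau$ has a nonzero density.} By Lemma \ref{Lsturm}, all atoms are light, so $\sigma$ is a sum of $k$ distinct unit atoms. Moreover $q\ge1$ and $M\le k+1$. If $k=0$, then $\tau$ is a standard bubble. If $k\ge1$, then \eqref{conic} gives $M=M_k$. Since $\tau$ has no atoms, Jensen's inequality shows that $\tau=e^{b-2V}\in L^2_{loc}$, and then $\tau$ is locally H\"older. By Lemma \ref{Lpoho}, the pair is a balanced bubble.

\smallskip
{\bf Case 3.} \emph{Both measures are atomic.} There are at least two atoms $x_i$, with charges $q_i$. By \eqref{G} and Lemma \ref{Llim},
\[
G(z)^2=\Bigl(\sum_i\frac{q_i}{z-x_i}\Bigr)^2=\sum_i\frac{q_i^2}{(z-x_i)^2},\qquad q^2=\sum_iq_i^2.
\]
So $G$ has no real zeros. It follows that light and heavy atoms alternate, and that the two extreme charges have the sign of $q$. If $q<0$, there are $N+1$ light atoms, and \eqref{count} contradicts $q^2=\sum_iq_i^2>\gamma^2$. Hence there are $N\ge2$ heavy atoms and $N-1$ light ones. Write the heavy charges as $\gamma+s_1,\dots,\gamma+s_N$, so that $s_i\ge1-\gamma$. The identity $q^2=\sum_iq_i^2$ becomes
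\begin{equation}\label{chain}
\sum_{i<j}s_is_j=(N-1)\gamma^2.
\end{equation}
Suppose that the heavy atom of charge $q'=\gamma+s_i$ has masses $(k',M')$ with $k'\ge1$. By the inductive hypothesis, $q'-1\le(1-\gamma)k'$. Then \eqref{conic} gives $q'(1-\gamma)\ge\gamma(1+\gamma)$, that is, $s_i(1-\gamma)\ge2\gamma^2$. The left-hand side of \eqref{chain} is then at least $2(N-1)\gamma^2$, a contradiction.

So every heavy atom has masses $(0,1)$. Consequently $k=N-1\ge1$ and $M=k+1$. By \eqref{conic}, $M=M_k$, so equality holds in \eqref{adm}. This is alternative (b). \qed

\section{Proof of Theorem \ref{T3}}\label{S4}
Throughout this section, $k\ge1$ and $\gamma$ satisfy \eqref{adm} with strict inequality.

\subsection{The limit problem}
We identify $\overline\R=\R\cup\{\infty\}$ with the circle by $x=\tan\frac\theta2$. Let
\[
\dd(x,t):=\frac{|x-t|}{\sqrt{(1+x^2)(1+t^2)}},\qquad\Po\mu(x):=-2\int\log(2\dd(x,t))\,d\mu(t),
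\]
and let $\overline\phi$ denote the mean of a function $\phi$ with respect to $\theta$. If $\mu=g\,\frac{d\theta}{2\pi}$, then $\Po$ removes the mean of $g$ and divides its $m$-th Fourier coefficient by $|m|$. In particular, it maps $L^2(d\theta)$ into $H^1(d\theta)$.

Let $X$ be the space of even functions on $\overline\R$ which are $\frac14$-H\"older with respect to $\dd$. It contains the even part of $H^1(d\theta)$ compactly. Let
\[
\Xi:=\{\xi\in\R^k:\ \xi_1<\dots<\xi_k,\ \xi_j=-\xi_{k+1-j}\},\qquad\mathcal D:=(\tfrac34,\infty)\times X\times\Xi.
\]
For $y=(q,\phi,\xi)\in\mathcal D$, set
\[
\tau_y:=\frac{e^\phi}{\pi(1+x^2)^q}\prod_j\dd(x,\xi_j)^{2\gamma}.
\]
The density of $\tau_y$ with respect to $d\theta$ is in $L^2$. With $f_j$ computed from $\tau_y$ as in \eqref{bal}, define
\begin{equation}\label{F}
\F_\gamma(y):=\Bigl(q+k\gamma-\tau_y(\R),\ \ \phi-\overline\phi-\Po\tau_y-\int\cos\theta\,d\tau_y,\ \ (f_j)_j\Bigr).
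\end{equation}
This is a compact perturbation of the identity. Taking the mean of the second component, we see that a zero of $\F_\gamma$ is an even balanced bubble of charge $q$, normalized by
\begin{equation}\label{norm}
\int\cos\theta\,d\tau_y=0.
\end{equation}
By \eqref{conic}, every zero has $q=Q_k>1$. The next result is proved in Section \ref{S5}.

\begin{proposition}\label{Pdeg}
The zero set of $\F_\gamma$ is a compact subset of $\mathcal D$, and the Leray--Schauder degree of $\F_\gamma$ on a small neighborhood of it is $\pm1$.
\end{proposition}

We fix such a bounded neighborhood $\mathcal O$. We take it so small that, on $\overline{\mathcal O}$, $\xi$ stays in a compact subset of $\Xi$ and
\begin{equation}\label{room}
q-1-\gamma^{-1}\,|q+k\gamma-\tau_y(\R)|\ge\kappa>0.
\end{equation}
We also fix $L$ and $r\in(0,\frac12)$ such that $|\xi_j|\le L-2$ and $\xi_{j+1}-\xi_j>4r$ on $\overline{\mathcal O}$, and we set $s:=\min\{\gamma,\frac18\}$.

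\subsection{An equivalent problem on the line}
After a dilation, $\Gamma$ has length $2\pi$. We parametrize it by arclength with $z\in\mathbb S^1$, so that $p$ is $z=1$ and the reflection is $z\mapsto\bar z$. Then
\[
2\pi\mathcal G(z,\tilde z)=-2\log|z-\tilde z|+R(z,\tilde z),
\]
where $R$ is smooth and invariant under the reflection. Let $\eps>0$ be small, and set
\[
\eta:=\eps^{\frac{\gamma}{2q(1+\gamma)}},\qquad z(x):=\frac{1+i\eta x}{1-i\eta x},\qquad\omega(x):=\frac{1+\eta^2x^2}{1+x^2}\in[\eta^2,1].
\]
We have
\begin{equation}\label{mob}
|z'(x)|=\frac{2\eta}{(1+x^2)\omega(x)},\qquad|z(x)-z(t)|=\frac{2\eta\,\dd(x,t)}{\sqrt{\omega(x)\omega(t)}}.
\end{equation}
We also put $R_1(x):=R(z(x),1)-R(1,1)$.

The unknowns are $y\in\overline{\mathcal O}$ and a triple $(c,\zeta,\varrho)$. The triple ranges over the closed bounded convex set $\mathcal C\subset\R^k\times L^2(\R)\times(1+x^2)^{-1}C(\overline\R)$ defined as follows, with $K$ to be chosen:
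\begin{itemize}
\item $c\in[-K,K]^k$ and $c_j=c_{k+1-j}$;
\item $\zeta\in H^1(\R)$ is even and supported in $[-L-1,L+1]$, with $\|\zeta'\|_{L^2}\le\eps^{\frac s2-\frac12}$ and $\|\zeta\|_{L^2}\le\eps^{\frac12-\frac s4}$;
\item $\varrho$ is even and vanishes on $[-L,L]$, with $(1+x^2)|\varrho|\le1/|\log\eps|$.
\end{itemize}
Below, estimates are uniform on $\overline{\mathcal O}\times\mathcal C$ as $\eps\to0$ with $K$ fixed. Note that
\begin{equation}\label{Hz}
\|\Hi\zeta\|_{L^\infty}^2\le C\|\zeta\|_{L^2}\|\zeta'\|_{L^2}\le C\eps^{s/4}.
\end{equation}

With $\eps_j:=\eps e^{c_j}$, define
\[
B_j:=\frac{\eps_j}{\pi((x-\xi_j)^2+\eps_j^2)},\qquad\dd_j^2:=\frac{(x-\xi_j)^2+\eps_j^2}{(1+x^2)(1+\xi_j^2)},
\]
\[
\sigma:=\sum_jB_j+\zeta+\varrho,\qquad\tau:=\frac{e^{\phi+qR_1}\,\omega^{q-1}}{\pi(1+x^2)}\prod_j\dd_j^{2\gamma},\qquad\mu:=\tau-\gamma\sigma,\qquad\tilde q:=\mu(\R).
\]
Then $\tau\le C/(1+x^2)$, and $\tau-\tau_y\to0$ in $C^s_{loc}(\R)$ and in $L^2(d\theta)$. Hence $\tilde q=\tau_y(\R)-k\gamma+o(1)$. Let
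\[
u(x):=-\frac{2\pi}{\gamma}\int\mathcal G(z(x),z(t))\,d\mu(t),
\]
and define $\Phi$ by
\begin{equation}\label{Phi}
-\gamma u=\Phi+\tilde q\,\Bigl(\log\frac{\omega}{\eta^2}+R_1\Bigr)+\gamma\sum_j\log\dd_j^2.
\end{equation}

\begin{lemma}\label{LPhi}
We have $\Phi-\overline\Phi=\Po\tau_y+o(1)$ in $X$, and $|\overline\Phi|\le C_0+o(1)$ with $C_0$ independent of $K$.
\end{lemma}
\begin{proof}
The function $\Po B_j+\log\dd_j^2$ is a bounded constant. So \eqref{mob} gives
\[
\Phi=\Po\tau-\gamma\Po(\zeta+\varrho)+E(z(x))+\mathrm{const},\qquad E(z):=\int[R(z,z(t))-R(z,1)]\,d\mu(t).
\]
The constant is bounded as claimed, because $|\log\omega(t)|\le\log(1+t^2)$. The terms $\Po(\tau-\tau_y)$, $\Po\zeta$ and $\Po\varrho$ tend to $0$ in $H^1(d\theta)$. Finally,
\[
\|E\|_{C^1(\mathbb S^1)}\le C\int\min\{1,\eta|t|\}\,d|\mu|\le C\eta|\log\eta|,
\]
and $|dz/d\theta|\le1/\eta$. Therefore $\|E\circ z\|_X\le C\eta^{3/4}|\log\eta|$.
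\end{proof}

We now set
\[
\lambda:=\gamma^{-1}\eta^{2q-1}e^{\overline\phi-\overline\Phi},\qquad\sigma^*:=\eta^{2(q-\tilde q)/\gamma}\,\frac{\lambda}{2\pi}e^u|z'|.
\]
By \eqref{Phi} and the choice of $\eta$,
\begin{equation}\label{sstar}
\sigma^*=\frac{\eps}{\pi\gamma(1+x^2)}\,e^{\overline\phi-\overline\Phi-(\Phi+\tilde qR_1)/\gamma}\,\omega^{-1-\tilde q/\gamma}\prod_j\dd_j^{-2}.
\end{equation}
Suppose that
\begin{equation}\label{want}
q=\tilde q,\qquad\phi-\overline\phi=\Phi-\overline\Phi,\qquad\sigma=\sigma^*.
\end{equation}
Then $\sigma=\frac{\lambda}{2\pi}e^u|z'|$, and \eqref{Phi} gives $\tau=\frac{\gamma\lambda}{2\pi}e^{-\gamma u}|z'|$. So $u$ satisfies \eqref{green} and is the trace of a solution of \eqref{P}, which is smooth by elliptic regularity.

To solve \eqref{want}, let $\ell_j:=\log(\sigma^*/B_j)$ and $I_j:=[\xi_j-r,\xi_j+r]$. Let $\chi_0$ be an even cut-off function, equal to $1$ on $[-r,r]$ and supported in $(-2r,2r)$. Let $\chi$ be one equal to $1$ on $[-L,L]$ and supported in $(-L-1,L+1)$. Define
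\[
\tilde\sigma:=\sigma^*\exp\Bigl(-\sum_j\chi_0(x-\xi_j)\bigl[\ell_j(\xi_j)+\ell_j'(\xi_j)(x-\xi_j)\bigr]\Bigr),
\]
\[
T(y,c,\zeta,\varrho):=(c^*,\zeta^*,\varrho^*):=\Bigl(\bigl(c_j+\ell_j(\xi_j)\bigr)_j,\ \chi\bigl(\tilde\sigma-\textstyle\sum_lB_l\bigr),\ (1-\chi)\bigl(\tilde\sigma-\textstyle\sum_lB_l\bigr)\Bigr),
\]
\[
\F^\eps(y,c,\zeta,\varrho):=\Bigl(q-\tilde q,\ \ \phi-\overline\phi-(\Phi-\overline\Phi)-\int\cos\theta\,d\tau,\ \ \bigl(\tfrac\gamma2\ell_j'(\xi_j)\bigr)_j\Bigr).
\]
If $\F^\eps=0$ and $T=(c,\zeta,\varrho)$, then $\ell_j(\xi_j)=\ell_j'(\xi_j)=0$ for all $j$. In that case $\sigma=\tilde\sigma=\sigma^*$, and \eqref{want} holds.

\subsection{The estimate near the positive bubbles}
\begin{lemma}\label{Lhardy}
If $v\in H^2(I_j)$ and $v(\xi_j)=v'(\xi_j)=0$, then
\[
\|(B_jv)'\|_{L^2(I_j)}\le\frac{\sqrt2}{3\pi}\|v''\|_{L^2(I_j)}.
\]
\end{lemma}
\begin{proof}
By scaling and symmetry, it suffices to consider $B=\frac1{\pi(1+x^2)}$ on $x>0$. There
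\[
(Bv)'(x)=\int_0^x[B(x)+(x-t)B'(x)]\,v''(t)\,dt.
\]
The square of the Hilbert--Schmidt norm of this kernel is
\[
\int_0^\infty\Bigl[\bigl(\tfrac12x^2B^2\bigr)'+\tfrac13x^3B'^2\Bigr]dx=\frac4{3\pi^2}\int_0^\infty\frac{x^5\,dx}{(1+x^2)^4}=\frac{2}{9\pi^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lself}
We have $\F^\eps\to\F_\gamma$ uniformly. If $K$ is large and $\eps$ is small, $T$ takes values in $\mathcal C$.
\end{lemma}
\begin{proof}
On $[\xi_j-2r,\xi_j+2r]$ we have $(\log\sigma^*)'=\frac2\gamma\Hi\mu+O(\eta)$, with an error which is small in $C^1$. Also $(\log B_j)'=-2\Hi B_j$. Hence
\begin{equation}\label{ell}
\ell_j'=-2\Hi\zeta+g_j,\qquad g_j=\frac2\gamma\Hi\tau-2\sum_{l\ne j}\Hi B_l-2\Hi\varrho+O(\eta),
\end{equation}
and $g_j$ is bounded in $C^s$. By \eqref{Hz}, $\ell_j'$ is bounded and $\frac\gamma2\ell_j'(\xi_j)=f_j+o(1)$. Together with Lemma \ref{LPhi}, this proves the first claim.

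Next, $c_j^*=\log(\pi\eps^{-1}\eps_j^2\sigma^*(\xi_j))$. By \eqref{sstar} and Lemma \ref{LPhi}, $|c_j^*|\le K_0+o(1)$ with $K_0$ independent of $K$. We take $K=K_0+1$. By \eqref{sstar} and \eqref{room},
\[
(1+x^2)|\varrho^*|\le C\eps\,\eta^{-2-2\tilde q/\gamma}=C\eta^{2q-2-2(\tilde q-q)/\gamma}\le C\eta^\kappa.
\]
This is less than $1/|\log\eps|$ for small $\eps$.

It remains to estimate $\zeta^*$. Outside the intervals $I_j$ it is $O(\eps)$ in $H^1$, by \eqref{sstar} and \eqref{ell}. On $I_j$ it equals $B_j(e^v-1)$ up to $O(\eps)$ in $C^1$, where
\[
v:=\ell_j-\ell_j(\xi_j)-\ell_j'(\xi_j)(x-\xi_j).
\]
Put $\rho:=|x-\xi_j|$. Since $|v'|\le C$ and $|v|\le C\rho$, we get
\[
\|\zeta^*\|_{L^2}\le C\sum_j\|\rho B_j\|_{L^2(I_j)}+C\eps\le C\eps^{1/2}.
\]
By \eqref{ell} we can write $v=v_1+v_2$, where both terms vanish to first order at $\xi_j$, and
\[
v_1''=-2\Hi\zeta',\qquad|v_2'|\le C\rho^s.
\]
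Using $|B_j'|\le2B_j/\rho$, we obtain
\[
\bigl|(B_j(e^v-1))'-(B_jv_1)'\bigr|\le|(B_jv_2)'|+B_j|e^v-1||v'|+|B_j'||e^v-1-v|\le C\rho^sB_j.
\]
The right-hand side has $L^2$ norm at most $C\eps^{s-\frac12}$. The $I_j$ are disjoint and $\|2\Hi\zeta'\|_{L^2}=2\pi\|\zeta'\|_{L^2}$. So Lemma \ref{Lhardy} yields
\[
\|(\zeta^*)'\|_{L^2}\le\frac{2\sqrt2}{3}\|\zeta'\|_{L^2}+C\eps^{s-\frac12}.
\]
Since $\frac{2\sqrt2}3<1$, both bounds required of $\zeta^*$ hold for small $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}: conclusion}
Fix a small $\eps$. The maps $T$ and $y-\F^\eps$ are continuous; for the dependence on $\zeta$ we use the interpolation inequality in \eqref{Hz}. They have relatively compact range, because $\Phi$ is bounded in $H^1(d\theta)$ and $\zeta^*$ is bounded in $H^1$. We extend them to all triples $\mathbf c=(c,\zeta,\varrho)$ by composing with a retraction onto $\mathcal C$.

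By Lemma \ref{Lself}, for small $\eps$ the homotopy
\[
\bigl((1-t)\F_\gamma+t\F^\eps,\ \mathbf c-tT\bigr),\qquad0\le t\le1,
\]
has no zeros with $y\in\partial\mathcal O$. Since $0\in\mathcal C$, all its zeros have $\mathbf c\in\mathcal C$. At $t=0$ its degree is $\pm1$ by Proposition \ref{Pdeg}. So it has a zero at $t=1$, which solves \eqref{want}.

As $\eps\to0$, we have $\lambda\le C\eta^{2q-1}\to0$ and $\F_\gamma(y)\to0$. Hence $q\to Q_k$, $\sigma(\R)\to k$ and $\tau(\R)\to M_k$. The measures $\sigma$ and $\tau$ are uniformly tight on $\R$, and $z(x)\to1$ locally uniformly. Thus both currents concentrate at $p$. \qed

\section{On the degree of the balanced bubbles}\label{S5}
We prove Proposition \ref{Pdeg} by decreasing $\gamma$. The strict form of \eqref{adm} remains true along the way. Let $\F'_\gamma$ denote the first two components of \eqref{F}. They make sense also for $\gamma=0$, and then they do not depend on $\xi$.

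\subsection{Compactness}
\begin{lemma}\label{Lcpt}
Let $y_n$ be zeros of $\F_{\gamma_n}$, with $\gamma_n>0$ and $\gamma_n\to\gamma_\infty\in[0,\gamma]$. If $\gamma_\infty>0$, a subsequence converges in $\mathcal D$. If $\gamma_\infty=0$, then $(q_n,\phi_n)\to(1,0)$.
\end{lemma}
\begin{proof}
Write $\tau_n:=\tau_{y_n}$. We first show that any weak limit of $\tau_n$ on $\overline\R$ has no atoms.

Let $\gamma_\infty>0$. After sufficiently strong contractions, our balanced bubbles form an admissible sequence whose limit is a single atom with masses $(k,M_k)$. We apply Proposition \ref{Pmain}, in which alternative (b) is excluded. It shows that, after suitable changes of variable $x\mapsto p_n+r_nx$, the bubbles converge without loss of mass to a balanced bubble with $k$ distinct sources. Since $\tau_n$ is even, $p_n/r_n$ is bounded. By \eqref{norm}, $r_n$ tends neither to $0$ nor to $\infty$. So the limit of $\tau_n$ has no atoms, and the sources converge in $\Xi$.

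Let $\gamma_\infty=0$. The limit $\tau$ is even, has mass $1$ on $\overline\R$, and satisfies \eqref{norm}. Its restriction to $\R$ satisfies \eqref{loop} with $\mu=\widehat\mu=\tau$ and $A=0$. Hence $\tau(\R)\in\{0,1\}$, and any atom in $\R$ has mass $1$. If $\tau$ had an atom on $\overline\R$, it would therefore be $\delta_0$ or $\delta_\infty$, contrary to \eqref{norm}.

In both cases, Jensen's inequality now shows that $e^{\Po\tau_n}$ is bounded in $L^2(d\theta)$. It is also bounded below by a positive constant. The density of $\tau_n$ with respect to $\frac{d\theta}{2\pi}$ is $W_ne^{\overline{\phi_n}}e^{\Po\tau_n}$, where $0\le W_n\le1$ because $q_n\ge1$, and $\int W_n\,d\theta\ge c>0$. Since the total mass converges to a positive number, $\overline{\phi_n}$ is bounded. So $\phi_n$ is bounded in $H^1(d\theta)$, and a subsequence converges in $X$.

If $\gamma_\infty=0$, the limit $(q,\phi)$ is a zero of $\F_0'$. As in the proof of Lemma \ref{Lsturm}, the corresponding density is a standard bubble. Evenness and \eqref{norm} then give $(q,\phi)=(1,0)$.
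\end{proof}

\subsection{Proof of Proposition \ref{Pdeg}}
By Lemma \ref{Lcpt}, the zero sets are compact, and the degree is constant for parameters in $(0,\gamma]$. We compute it at a small parameter $\gamma_0$.

\smallskip
{\bf Step 1.} The only zero of $\F_0'$ is $(1,0)$, and we claim that it is non-degenerate. A variation $(\dot q,\dot\phi)$ produces $\dot\tau=(\dot\phi+2\dot q\log|\cos\frac\theta2|)\frac{d\theta}{2\pi}$. The linearized equations are
\[
\dot q=\dot\tau(\R),\qquad\dot\phi-\overline{\dot\phi}=\Po\dot\tau,\qquad\int\cos\theta\,d\dot\tau=0.
\]
The coefficient of $\cos\theta$ in $\log|\cos\frac\theta2|$ is nonzero, so the first Fourier mode of the second equation gives $\dot q=0$. Its higher modes show that $\dot\phi\in\operatorname{span}\{1,\cos\theta\}$. The other two equations then give $\dot\phi=0$.

Thus $\F_0'$ has degree $\pm1$ on the ball $\mathcal N\subset\R\times X$ of center $(1,0)$ and radius $\frac18$. As $\gamma'\to0$, we have $\prod_j\dd(\cdot,\xi_j)^{2\gamma'}\to1$ in every $L^m(d\theta)$ with $m<\infty$, uniformly in $\xi$. Hence $\F'_{\gamma'}\to\F_0'$ uniformly on $\overline{\mathcal N}\times\Xi$. We choose $\gamma_0<\frac1{2k}$ so small that $\F'_{\gamma'}\ne0$ on $\partial\mathcal N\times\Xi$ for all $\gamma'\le\gamma_0$. By Lemma \ref{Lcpt}, we may also assume that all zeros of $\F_{\gamma_0}$ lie in $\mathcal N\times\Xi$. If $k=1$, then $\Xi$ is a point and the proof is complete.

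\smallskip
{\bf Step 2.} Keeping $\F'_{\gamma_0}$ fixed, we deform $f_j$ through
\[
f_j^t:=(1-t)\,\Hi\tau_y(\xi_j)+t\,\xi_j-\sum_{l\ne j}\frac{\gamma_0}{\xi_j-\xi_l},\qquad0\le t\le1.
\]
We claim that, for the zeros of $(\F'_{\gamma_0},f^t)$ in $\overline{\mathcal N}\times\Xi$, the sources stay in a compact subset of $\Xi$. On $\overline{\mathcal N}\times\Xi$ we have $q\ge\frac78$, and $(1+x^2)^q\tau_y$ is uniformly H\"older with respect to $\dd$. Therefore, uniformly,
\[
|\Hi\tau_y|\le C,\qquad x\,\Hi\tau_y(x)-\tau_y(\R)=\Hi(x\tau_y)(x)=O(|x|^{-3/4})\quad\text{as }|x|\to\infty.
\]
At a zero we also have $\tau_y(\R)\ge\frac78$.

Consider a sequence of zeros, and suppose that $|\xi_j|\to\infty$ for $j$ in a nonempty set $J$, while the other sources stay bounded. Then
\[
0=\sum_{j\in J}\xi_jf_j^t\ge|J|\left(\tfrac78-k\gamma_0-o(1)\right)>0,
\]
which is absurd. So the sources are bounded, and hence so are the sums $\sum_{l\ne j}(\xi_j-\xi_l)^{-1}$. The identity
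\[
\sum_j\Bigl(\sum_{l\ne j}\frac1{\xi_j-\xi_l}\Bigr)^2=\sum_{j\ne l}\frac1{(\xi_j-\xi_l)^2}
\]
then keeps the sources apart. This proves the claim.

\smallskip
{\bf Step 3.} The map $f^1$ depends only on $\xi$. It is the gradient of Stieltjes' energy
\[
\frac12\sum_j\xi_j^2-\gamma_0\sum_{j<l}\log(\xi_l-\xi_j),
\]
which is uniformly convex and proper on $\Xi$. So $f^1$ has exactly one zero, and this zero is non-degenerate. By Step 1 we may now deform $\F'_{\gamma_0}$ into $\F'_0$, keeping $f^1$ fixed. The resulting map is a product, and its degree is $\pm1$. \qed

\begin{thebibliography}{99}
\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. Partial Differential Equations} 16 (1991), 1223--1253.
\bibitem{BV} K. Bryan and M. Vogelius, Singular solutions to a nonlinear elliptic boundary value problem originating from corrosion modeling, \emph{Quart. Appl. Math.} 60 (2002), 675--694.
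\bibitem{DDMW} J. D\'avila, M. del Pino, M. Musso and J. Wei, Singular limits of a two-dimensional boundary value problem arising in corrosion modelling, \emph{Arch. Ration. Mech. Anal.} 182 (2006), 181--221.
\bibitem{DMP} A. DelaTorre, G. Mancini and A. Pistoia, Sign-changing solutions for the one-dimensional non-local sinh-Poisson equation, \emph{Adv. Nonlinear Stud.} 20 (2020), 739--767.
\bibitem{DMPP} A. DelaTorre, G. Mancini, A. Pistoia and L. Provenzano, Non-degeneracy of the bubble in a fractional and singular 1D Liouville equation, arXiv:2404.14119.
\bibitem{EW} P. Esposito and J. Wei, Non-simple blow-up solutions for the Neumann two-dimensional sinh-Gordon equation, \emph{Calc. Var. Partial Differential Equations} 34 (2009), 341--375.
\bibitem{GJM} J. A. G\'alvez, A. Jim\'enez and P. Mira, The geometric Neumann problem for the Liouville equation, \emph{Calc. Var. Partial Differential Equations} 44 (2012), 577--599.
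\bibitem{GP} M. Grossi and A. Pistoia, Multiple blow-up phenomena for the sinh-Poisson equation, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 287--320.
\bibitem{Joh} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998), 151--204.
\bibitem{JWYZ} J. Jost, G. Wang, D. Ye and C. Zhou, The blow up analysis of solutions of the elliptic sinh-Gordon equation, \emph{Calc. Var. Partial Differential Equations} 31 (2008), 263--276.
\bibitem{KV} O. Kavian and M. Vogelius, On the existence and `blow-up' of solutions to a two-dimensional nonlinear boundary-value problem arising in corrosion modelling, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 133 (2003), 119--149.
\bibitem{LS} Y. Y. Li and I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, \emph{Indiana Univ. Math. J.} 43 (1994), 1255--1270.
\bibitem{Lou} I. Loutsenko, Equilibrium of charges and differential equations solved by polynomials, \emph{J. Phys. A} 37 (2004), 1309--1321.
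\bibitem{MV} K. Medville and M. Vogelius, Blowup behavior of planar harmonic functions satisfying a certain exponential Neumann boundary condition, \emph{SIAM J. Math. Anal.} 36 (2005), 1772--1806.
\bibitem{OS} H. Ohtsuka and T. Suzuki, Mean field equation for the equilibrium turbulence and a related functional inequality, \emph{Adv. Differential Equations} 11 (2006), 281--304.
\bibitem{PR} A. Pistoia and T. Ricciardi, Sign-changing tower of bubbles for a sinh-Poisson equation with asymmetric exponents, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 5651--5692.
\bibitem{VX} M. Vogelius and J.-M. Xu, A nonlinear elliptic boundary value problem related to corrosion modeling, \emph{Quart. Appl. Math.} 56 (1998), 479--505.
\end{thebibliography}
\end{document}
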